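# Singular quadrics and quadratic varieties of small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^{n+c}$ be a smooth $n$-fold cut out by quadrics. We give a short proof of Watanabe's classification of those $X$ with $n=2c-1$ that are not complete intersections, and we show that the undecided eleven-dimensional case in his list does not occur. The same argument proves the theorems of Ionescu and Russo for $n\ge 2c$. It consists of choosing a quadric that contains $X$ and is singular at a point of $X$, and computing Chern characters on its vertex.

## 1. Introduction

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^{n+c}$ is a smooth, irreducible, nondegenerate projective variety of dimension $n$. It is *quadratic* if it is a scheme-theoretic intersection of quadrics. We write $\mathrm{Gr}(2,5)\subset\mathbb P^9$ for the six-dimensional Grassmannian and $\mathbb S_{10}\subset\mathbb P^{15}$ for the spinor tenfold.

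### Known results

Hartshorne conjectured that $X$ is a complete intersection when $n\ge 2c+1$. Landsberg [Lan, Corollary 6.29] proved that $X$ is a complete intersection if its ideal is generated by quadrics and $n>3c-3$. Ionescu and Russo [IR] proved Hartshorne's conjecture for quadratic varieties. They also showed that for $n=2c$ the only quadratic varieties that are not complete intersections are $\mathrm{Gr}(2,5)$ and $\mathbb S_{10}$.

Watanabe [W, Theorem 1.2] treated the next case. He proved that a quadratic $X$ with $n=2c-1$ that is not a complete intersection is one of the following:

1. the Segre threefold $\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$;
2. a hyperplane section of $\mathrm{Gr}(2,5)$;
3. a hyperplane section of $\mathbb S_{10}$;
4. a Fano $11$-fold of index $8$ in $\mathbb P^{17}$, covered by lines, whose variety of lines through a general point is a Gushel–Mukai sixfold.

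He left open whether case 4 occurs. I know of no other proof of his theorem, and of no earlier resolution of case 4.

### What is new

**Theorem.** *Let $X\subset\mathbb P^{n+c}$ be quadratic with $n\ge 2c-1$. If $X$ is not a complete intersection, then it is projectively equivalent to one of the following:*

- *the Segre threefold $\mathbb P^1\times\mathbb P^2\subset\mathbb P^5$;*
- *$\mathrm{Gr}(2,5)\subset\mathbb P^9$ or a smooth hyperplane section of it;*
- *$\mathbb S_{10}\subset\mathbb P^{15}$ or a smooth hyperplane section of it.*

For $n=2c-1$ this is Watanabe's theorem with case 4 removed. For $n\ge 2c$ it gives the two results of [IR] quoted above, which we do not assume.

The proof in [W] studies the variety of lines through a general point of $X$, and then the variety of lines of that variety. It uses the theorems of [IR], the complete intersection criteria of Faltings and Netsvetaev, Hwang's nondegeneracy theorem, Zak's theorems on linear normality and Severi varieties, and the Ein–Shepherd-Barron description of the quadrics through $\mathbb S_{10}$. It then examines $c=2,3,\dots,8,10$ separately.

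The proof below uses none of these results. One elementary lemma, applied twice, gives subvarieties $G\subset F\subset X$ that are complete intersections of quadrics in their linear spans. The bundle $N_{F/X}(-1)$ is maximal isotropic in a trivial orthogonal bundle, so its Chern characters $\mathrm{ch}_2$ and $\mathrm{ch}_4$ vanish. This forces $n\le 2c$, and for $c\ge3$ it shows that $X$ is Fano of index at least $n-2$. The classical list of such Fano varieties is used once, at the end, to name $X$.

The idea of detecting a non-complete intersection by a quadric singular at one of its points is in Landsberg [Lan, Proposition 1.1]. Lemma 1 is the standard generic smoothness argument of projective duality. The isotropy of $N_{F/X}(-1)$ is analogous to Ein's self-duality for the normal bundle of a contact locus [E].

### Results used

Besides textbook material, including generic smoothness and Kodaira vanishing, we use three classical results. All three are also inputs to the proof in [W].

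**(A)** (Barth–Larsen [Ba, Lar].) The restriction $H^i(\mathbb P^{n+c},\mathbb Q)\to H^i(X,\mathbb Q)$ is bijective for $i\le n-c$. If $n-c\ge 2$, then $\mathrm{Pic}\,X=\mathbb Z\cdot\mathcal O_X(1)$.

**(B)** (Varieties of minimal degree; see [EH].) If $c=2$, $\deg X\le3$ and $n\ge 3$, then $X$ is the Segre threefold.

**(C)** (Kobayashi–Ochiai [KO], Fujita [F], Mukai [M].) Suppose that $n\ge5$, that $X$ is linearly normal with $\mathrm{Pic}\,X=\mathbb Z\cdot\mathcal O_X(1)$, and that $K_X^{-1}=\mathcal O_X(i)$ with $i\ge n-2$. Then $X$ is a complete intersection or a transverse linear section, possibly the whole, of one of these varieties:

| Variety | Dimension | Codimension |
|---|---|---|
| $\mathrm{Gr}(2,5)\subset\mathbb P^9$ | 6 | 3 |
| a quadric section of the cone over $\mathrm{Gr}(2,5)$ in $\mathbb P^{10}$ | 6 | 4 |
| $\mathbb S_{10}\subset\mathbb P^{15}$ | 10 | 5 |
| $\mathrm{Gr}(2,6)\subset\mathbb P^{14}$ | 8 | 6 |
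| $\mathrm{LG}(3,6)\subset\mathbb P^{13}$ | 6 | 7 |
| the adjoint variety of $G_2$ in $\mathbb P^{13}$ | 5 | 8 |

## 2. Setup and a lemma on zero loci

Write $\mathbb P^{n+c}=\mathbb P(V)$, the space of lines in $V$. We use the same letter for a point and for a vector representing it. For a linear subspace $\Lambda\subset\mathbb P(V)$, let $\hat\Lambda\subset V$ be its cone. Let $\mathbb T_x=\mathbb P(\hat T_x)$ be the embedded tangent space of $X$ at $x$. Characteristic classes are taken in rational cohomology, and $h$ denotes the hyperplane class.

Let $X$ be quadratic. Let $W$ be the space of quadratic forms vanishing on $X$, viewed as symmetric bilinear forms. Then
$$\hat T_x=\{v\in V: w(x,v)=0\text{ for all }w\in W\}.$$
Hence, for distinct points $x,y\in X$,
$$x\in\mathbb T_y\iff y\in\mathbb T_x\iff\text{the line }\overline{xy}\text{ lies in }X.\tag{1}$$

Put $E=N^*_{X/\mathbb P(V)}(2)$. Then $E(-1)$ is the subbundle of $V^*\otimes\mathcal O_X$ with fibres $\hat T_x^{\perp}$. The bundle $E$ has rank $c$ and is generated by the sections $x\mapsto w(x,\cdot)$ for $w\in W$. Adjunction gives
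$$K_X\otimes\det E=\mathcal O_X(c-n-1).\tag{2}$$
Formula (2) holds for every smooth subscheme of a projective space of pure dimension $n$ and codimension $c$, with $E$ its conormal bundle twisted by $2$.

**Lemma 1.** *Let $\mathcal E$ be a vector bundle of rank $r$ on a smooth irreducible projective variety $Y$. Let $A\otimes\mathcal O_Y\to\mathcal E$ be a surjection, where $A$ is a vector space with $r<\dim A<\infty$. The set $D$ of those $a\in A$ that vanish somewhere on $Y$ is closed, irreducible and different from $\{0\}$.*

*Let $e$ be the codimension of $D$ in $A$. Take $a\in D$ general and put $A'=T_aD\subset A$. Then the zero scheme $Z$ of $a$ is nonempty and smooth, of pure codimension $r-e$. The derivative of $a$ identifies $N_{Z/Y}$ with the image of $A'\otimes\mathcal O_Z\to\mathcal E|_Z$, and there is an exact sequence*
$$0\to N_{Z/Y}\to\mathcal E|_Z\to\mathcal O_Z^{\oplus e}\to0 .$$

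*Proof.* The incidence variety $I=\{(y,a):a(y)=0\}\subset Y\times A$ is a vector bundle over $Y$ of rank $\dim A-r>0$. The projection $I\to A$ is proper, its image is $D$, and its fibres are the zero schemes. This proves the assertions about $D$.

By generic smoothness, $Z$ is smooth of pure dimension $\dim I-\dim D=\dim Y-r+e$. Moreover, for every $y\in Z$ the tangent space
$$T_{(y,a)}I=\{(v,a')\in T_yY\oplus A:\ d_ya(v)+a'(y)=0\}$$
projects onto $A'$. So $A'$ is the preimage of $\operatorname{im}d_ya$ under the surjection $A\to\mathcal E_y$. Therefore $A'$ maps onto $\operatorname{im}d_ya$, and $A/A'$ maps isomorphically onto $\operatorname{coker}d_ya$. Since $\ker d_ya=T_yZ$, the lemma follows. ∎

We always have $\dim W\ge c$. If equality holds, then $X$ is a complete intersection of $c$ quadrics. **From now on we assume**
$$\dim W>c\qquad\text{and}\qquad n\ge 2c-1 .$$
In particular $c\ge2$.

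## 3. The vertex of a singular quadric

Apply Lemma 1 to $W\otimes\mathcal O_X\to E$. We obtain an integer $e\ge0$, a nonzero form $q\in W$, and a subspace $W'\subset W$ of codimension $e$. Let $\Lambda=\mathbb P(\ker q)$ be the vertex of $q$. The zero scheme of the section $x\mapsto q(x,\cdot)$ is the scheme-theoretic intersection
$$F=X\cap\Lambda .$$
It is smooth of pure codimension $s=c-e$ in $X$. We have $s\ge1$ because $X\not\subset\Lambda$. The dimension $f$ of $F$ satisfies
$$f=n-c+e\ge c-1\ge1 .$$

The derivative of the section at $y\in F$ is $v\mapsto q(v,\cdot)$. So Lemma 1 gives
$$\{q(v,\cdot):v\in\hat T_y\}=\{w(y,\cdot):w\in W'\}\qquad\text{for all }y\in F,\tag{3}$$
$$0\to N_{F/X}\to E|_F\to\mathcal O_F^{\oplus e}\to0.\tag{4}$$

**Lemma 2.**

*(a) $\dim\Lambda=f+e$, and $F$ is a complete intersection of $e$ quadrics in $\Lambda$. In particular $F$ is irreducible.*

*(b) Put $U=V/\hat\Lambda$ and $S=N_{F/X}(-1)$. Then $\dim U=2s$, and $S$ is a maximal $q$-isotropic subbundle of $U\otimes\mathcal O_F$. Thus $q$ induces an exact sequence*
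$$0\to S\to U\otimes\mathcal O_F\to S^*\to0,\tag{5}$$
*and $\mathrm{ch}_i(S)=\mathrm{ch}_i(S^*)=0$ for all even $i>0$.*

*(c) Every $x\in X$ lies in $\mathbb T_y$ for some $y\in F$.*

*Proof.* (a) By (3),
$$w(y,z)=0\qquad\text{for all }w\in W',\ y\in F,\ z\in\Lambda.\tag{6}$$
The forms in $W$ define $F$ in $\Lambda$ as a scheme. By (6), the restrictions to $\Lambda$ of the forms in $W'$ have zero differential along $F$. So $F$ has codimension at most $e$ in $\Lambda$.

Let $b$ be the codimension of $F$ in its linear span $\Lambda_0\subset\Lambda$. By (4) and (2),
$$K_F=(K_X\otimes\det E)|_F=\mathcal O_F(c-n-1)=\mathcal O_F(e-f-1).$$
Formula (2), applied to $F\subset\Lambda_0$, now gives
$$\det\bigl(N^*_{F/\Lambda_0}(2)\bigr)=\mathcal O_F(b-e).$$
This line bundle is globally generated because $F$ is cut out by quadrics. Since $f\ge1$, we get $b\ge e$.

Hence $b=e$ and $\Lambda_0=\Lambda$. As $F$ spans $\Lambda$, (6) shows that every form in $W'$ vanishes on $\Lambda$. So $e$ quadrics define $F$ in $\Lambda$. A complete intersection of positive dimension is connected, and $F$ is smooth, so $F$ is irreducible.

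(b) By (a), $\dim U=n+c-f-e=2s$. The form $q$ is nondegenerate on $U$. Since $F=X\cap\Lambda$ as schemes, $\hat T_y\cap\hat\Lambda$ is the affine tangent space of $F$ at $y$. So the images $S_y\subset U$ of the spaces $\hat T_y$ form a subbundle of rank $s$, namely $N_{F/X}(-1)$.

By (3), $q(v,\cdot)\in\hat T_y^\perp$ for all $v\in\hat T_y$. Thus $S_y$ is isotropic, which gives (5). Finally, (5) gives $\mathrm{ch}(S)+\mathrm{ch}(S^*)=2s$, and $\mathrm{ch}_i(S^*)=(-1)^i\mathrm{ch}_i(S)$.

(c) We may assume $x\notin\Lambda$. Then $q(x,\cdot)$ is a nonzero element of the $c$-dimensional space $\hat T_x^\perp$, and it vanishes on $F$. So $F\cap\mathbb T_x$ is cut out in $F$ by $c-1$ linear forms. It is nonempty because $f\ge c-1$. Now apply (1). ∎

## 4. A second zero locus

Apply Lemma 1 to the surjection $U\otimes\mathcal O_F\to S^*$ in (5). A vector $u\in U$ vanishes at $y$ exactly when $u\in S_y$. Such vectors are isotropic, so they form a proper subset of $U$. We obtain a nonzero $u\in U$ whose zero scheme
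$$G=\{y\in F:u\in S_y\}$$
is nonempty and smooth, of pure codimension $j\le s-1$ in $F$. We also obtain an exact sequence
$$0\to N_{G/F}\to S^*|_G\to\mathcal O_G^{\oplus(s-j)}\to0.\tag{7}$$
The dimension $g=n-s-j$ of $G$ satisfies
$$g\ \ge\ n-2s+1\ =\ (n-2c+1)+2e\ \ge\ 2e.\tag{8}$$

**Lemma 3.** *We have $j\ge1$, and $G=F\cap L$ as schemes for some linear subspace $L\subset\Lambda$.*

*Proof.* Lift $u$ to $V$. If $j=0$, then the nonzero linear form $q(u,\cdot)$ vanishes on $\hat T_y$ for all $y\in F$. By Lemma 2(c) it vanishes on $X$, which contradicts nondegeneracy.

The ideal sheaf of $G$ in $F$ is the image of $q(\cdot,u)\colon S\to\mathcal O_F$. By (3), the map $v\mapsto q(v,\cdot)$ identifies $S(1)$ with the subbundle of $V^*\otimes\mathcal O_F(1)$ generated by the sections $y\mapsto w(y,\cdot)$ for $w\in W'$. Evaluating at $u$, we see that $G$ is defined in $F$ by the linear forms $y\mapsto w(y,u)$ for $w\in W'$. ∎

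**Proposition 4.** *We have $n\le 2c$ and $e\le1$. If $e=1$, then $g\ge2$ and $c_1(S^*|_G)=2h$.*

*Proof.* We use induction on $c$. The inequality $n\le2c$ in smaller codimension gives the following statement, which is trivial for $b\le1$:

> A smooth irreducible nondegenerate quadratic variety of codimension $b<c$ and dimension at least $2b+1$ is a complete intersection of $b$ quadrics.

By Lemmas 2(a) and 3, $G$ is cut out in $L$ by $e$ quadrics. So $\dim L\le g+e\le 2g$, and any two components of $G$ meet. Since $G$ is smooth, it is irreducible.

Let $b\le e$ be the codimension of $G$ in its linear span. Then $G$ is a complete intersection of $b$ quadrics in that span. This is clear if $b=e$. If $b<e$, then $b<c$ and $g\ge 2b+1$ by (8), so the inductive statement applies.

Put $\delta=e-b$, so that $0\le\delta\le e$. In $\Lambda$, the variety $G$ has codimension $j+e$. It is therefore a complete intersection of $b$ quadrics and $j+\delta$ hyperplanes. The normal bundle sequence of $G\subset F\subset\Lambda$ reads
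$$0\to N_{G/F}\to\mathcal O_G(1)^{\oplus(j+\delta)}\oplus\mathcal O_G(2)^{\oplus b}\to\mathcal O_G(2)^{\oplus e}\to0 .$$
Together with (7), this gives
$$i!\,\mathrm{ch}_i(S^*|_G)=\bigl(j-(2^i-1)\delta\bigr)h^i\qquad\text{for all }i\ge1.\tag{9}$$

By Lemma 2(b), the left side vanishes for $i=2$ and $i=4$. Also $h^i\ne0$ on $G$ for $i\le g$. Hence
$$g\ge2\ \Rightarrow\ j=3\delta,\qquad\qquad g\ge4\ \Rightarrow\ j=15\delta .$$
Since $j\ge1$, the two equalities cannot both hold. So $g\le3$, and $e\le1$ by (8).

If $e=0$, then $\delta=0$, so the first implication forces $g\le1$. Thus $g\le 2e+1$ for both values of $e$, and (8) gives $n\le2c$.

If $e=1$, then $g\ge2$ by (8). So $j=3\delta$, which forces $\delta=1$ and $j=3$. Then (9) with $i=1$ gives $c_1(S^*|_G)=2h$. ∎

This already proves Hartshorne's conjecture for quadratic varieties, and none of (A), (B), (C) has been used. As an illustration, $\mathrm{Gr}(2,5)$ has $e=0$, with $F=\mathbb P^3$ and $G$ a line. The spinor tenfold has $e=1$, with $F$ a six-dimensional quadric, $S$ a spinor bundle and $G=\mathbb P^3$.

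## 5. The index

Assume $c\ge3$. Then $n-c\ge c-1\ge2$, so $\mathrm{Pic}\,X=\mathbb Z\cdot\mathcal O_X(1)$ by (A). Write $\det E=\mathcal O_X(k)$. We have $k\ge0$ because $E$ is globally generated. By (2),
$$K_X^{-1}=\mathcal O_X\bigl(n+1-(c-k)\bigr).$$

**Proposition 5.** *We have $c-k\le3$. Thus $X$ is Fano of index at least $n-2$.*

*Proof.* **Case $e=1$.** By (4) and Proposition 4, on $G$ we have $kh=c_1(S(1)|_G)=(s-2)h$. Since $g\ge2$, it follows that $k=s-2=c-3$.

**Case $e=0$.** Now $F=\Lambda\cong\mathbb P^{n-c}$ lies in $X$, and $E(-1)|_F\cong S$ by (4). Lemma 2(b) gives, on $F$,
$$0=2\,\mathrm{ch}_2(E(-1))=(k^2-2k+c)h^2-2c_2(E).$$
Hence $2\bigl(c_1(E)^2-c_2(E)\bigr)=(k^2+2k-c)h^2$ on $F$. The class $c_1(E)^2-c_2(E)$ is nonnegative, because it is the second Chern class of the globally generated bundle $\ker(W\otimes\mathcal O_X\to E)^*$. As $\dim F\ge2$, we obtain
$$c\le k(k+2).$$
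In particular $k\ge1$, which settles the case $c\le4$.

Suppose $c\ge5$. Then $k\ge2$. Also $n-c\ge4$, so $H^4(X,\mathbb Q)=\mathbb Qh^2$ by (A). The class $\mathrm{ch}_2(E(-1))$ vanishes on $F$, and therefore
$$\mathrm{ch}_2(E(-1))=0\quad\text{on }X.\tag{10}$$
We evaluate this class on a suitable plane. Take a general point $x\in X$ and put
$$M=(\hat T_x+\hat\Lambda)^\perp\subset V^*,\qquad m=\dim M .$$

*First, $m\ge k$.* By Lemma 2(c) and (1), some line $\ell\subset X$ joins $x$ to a point $y\in\Lambda$. The bundle $E|_\ell$ is globally generated and is a subbundle of $V^*\otimes\mathcal O_\ell(1)$. Hence $E|_\ell\cong\mathcal O(1)^{\oplus k}\oplus\mathcal O^{\oplus(c-k)}$. So $H^0(\ell,E(-1)|_\ell)$ is a $k$-dimensional subspace of $V^*$ that annihilates $\hat T_z$ for every $z\in\ell$. Since $\hat\Lambda\subset\hat T_y$, this subspace lies in $M$.

*Next, we choose the plane.* The subspace $\Lambda\cap\mathbb T_x$ has codimension $c-m$ in $\Lambda$. Its dimension is therefore $n-2c+m\ge k-1\ge1$. Let $\Pi$ be the plane spanned by $x$ and a line in $\Lambda\cap\mathbb T_x$. By (1), $\Pi\subset X$.

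*Finally, we compute $E|_\Pi$.* Let $\pi\colon X\setminus\Lambda\to\mathbb P(U)$ be the projection from $\Lambda$. It maps $\Pi\setminus\Lambda$ to the general point $\pi(x)$ of its image. By generic smoothness, for every $z\in\pi^{-1}(\pi(x))$ the space $(\hat T_z+\hat\Lambda)/\hat\Lambda$ is the affine tangent space of the image at $\pi(x)$. Hence $M\subset\hat T_z^\perp$ for all $z\in\Pi\setminus\Lambda$, and by continuity for all $z\in\Pi$.

Thus $M\otimes\mathcal O_\Pi(1)$ is a subbundle of $E|_\Pi$. The quotient is globally generated and has degree $k-m\le0$. So $m=k$ and the quotient is trivial. It follows that $E(-1)|_\Pi$ is an extension of $\mathcal O_\Pi(-1)^{\oplus(c-k)}$ by $\mathcal O_\Pi^{\oplus k}$, and
$$2\,\mathrm{ch}_2(E(-1)|_\Pi)=(c-k)h^2 .$$
By (10), $c-k=0$, so the required inequality holds in this case too. ∎

Proposition 5 excludes Watanabe's case 4, which has index $8=n-3$. No classification theorem has been used so far.

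## 6. Proof of the Theorem

Since $X$ is not a complete intersection, $\dim W>c$ and $c\ge2$.

Suppose $c=2$, so that $n\ge3$. Two independent quadrics containing $X$ are irreducible, because $X$ is nondegenerate. They meet in an unmixed scheme of dimension $n$ and degree $4$ that contains $X$ and differs from it. So $\deg X\le3$, and $X$ is the Segre threefold by (B).

Suppose $c\ge3$, so that $n\ge5$. We check that $X$ is linearly normal, by the argument of Bertram, Ein and Lazarsfeld [BEL]. Let $P$ be the blow-up of $\mathbb P(V)$ along $X$, with exceptional divisor $\Delta$, and let $H$ be the pullback of a hyperplane. Since $X$ is quadratic, $P$ embeds in $\mathbb P(V)\times\mathbb P(W^*)$, and the two hyperplane classes restrict to $H$ and $2H-\Delta$. We have $K_P=-(n+c+1)H+(c-1)\Delta$, so
$$(H-\Delta)-K_P=(n-c+2)H+c\,(2H-\Delta)$$
is ample. Kodaira vanishing gives $H^1(\mathcal I_X(1))=H^1(P,\mathcal O_P(H-\Delta))=0$. Thus $X$ is linearly normal.

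By (A) and Proposition 5, result (C) applies. So $X$ is a transverse linear section of a variety in the table, and it has the same codimension as that variety. The inequality $n\ge2c-1$ leaves only $\mathrm{Gr}(2,5)$, with $n\in\{5,6\}$, and $\mathbb S_{10}$, with $n\in\{9,10\}$. ∎
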